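\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\idem}{\operatorname{id}}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Counting rules for characteristic numbers]{Counting rules for characteristic numbers and for equations on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

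\begin{abstract}
We give a positive counting rule for all of Schubert's characteristic numbers of quadrics, and for those of collineations and skew forms. The rule counts sequences of elementary moves on permutation matrices and matchings, and has neither signs nor denominators. For every connected reductive group we give a rule of the same kind for the Kazarnovskii--Brion number of solutions of a generic system of equations. All of these numbers therefore lie in $\sP$. As applications we treat quadrics whose span satisfies a Schubert condition, split complete symmetric varieties of all types, and the maximum likelihood degree of generic linear concentration models.
\end{abstract}

\maketitle

\section{Introduction}

Let $d=\binom{n+1}{2}-1$, and fix $d$ general linear subspaces of $\PP^{n-1}$ of prescribed dimensions. The number of smooth quadrics tangent to all of them is a \emph{characteristic number}. Schubert \cite{Sch} posed the problem of determining these numbers for all $n$. In this paper we give a counting rule for them. We do the same for collineations, for skew forms, and for the number of solutions of a generic system of equations on an arbitrary connected reductive group. We work over $\CC$ throughout.

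Each of these numbers is known to be given by the integral of a polynomial over the dominant part of a polytope. The proof rests on a pair of identities for divided differences (Theorem~\ref{thm:key}), which let us differentiate the integral while keeping every coefficient a nonnegative integer.

\subsection{Counting rules}
Following \cite{Pak}, we ask of a counting rule that it place the numbers in $\sP$: they should count objects of polynomial size which can be recognized in polynomial time. Two cases in which such rules exist serve as our models.
\begin{enumerate}
\item On a torus, the number of solutions of a generic system is a mixed volume \cite{Ber}. It is a sum of positive integers indexed by mixed cells \cite{HS}, and computing it is $\sP$-hard \cite{DGH}.
\item On a flag variety, products of nef divisors are computed by the Chevalley formula, which counts weighted chains in Bruhat order \cite{PS}. In type $A$, Hodges--Yin \cite{HY} recently placed all Schubert structure constants in $\sP$.
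\end{enumerate}

Quadrics and reductive groups have features of both cases, and to our knowledge no counting rule was available for them. Closed formulas for certain characteristic numbers go back to Schubert and Giambelli, and were proved and extended by Laksov--Lascoux--Thorup \cite{LLT}. The algorithm of De Concini--Procesi \cite{DP} computes all of them, but passes through rational coefficients; see also \cite{DMS}. The integral formulas of Kazarnovskii \cite{Kaz} and Brion \cite{Br89} can be converted into volumes of rational polytopes \cite{AB}. They display nonnegativity but not integrality. For quadrics constrained only by points and hyperplanes, there is a positive formula with denominator $n$ in \cite{MMMSV}.

\subsection{The rule for characteristic numbers}
We consider three kinds of nondegenerate forms, always up to scalar. For $1\le k<n$, a \emph{condition of type $k$} requires
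\begin{itemize}
\item a quadratic form on $\CC^n$ to be degenerate on a given $k$-dimensional subspace,
\item a bilinear form on $\CC^n$ (a collineation) to be degenerate on $M\times M'$, for given $k$-dimensional subspaces $M$ and $M'$, or
\item a skew form on $\CC^{2n}$ to be degenerate on a given $2k$-dimensional subspace.
\end{itemize}

A \emph{board} is a set of $n$ dots $(i,j)\in[n]^2$, one in each row and column, divided into an ordered list of nonempty blocks. Its \emph{standard order} lists the dots block by block, and within a block by decreasing row index. Reading the row and column indices in this order gives permutations $a,b\in S_n$. The \emph{dimension} of the board is
\[
\ell(a)+\ell(b)+n-(\text{number of blocks}),
\]
where $\ell$ counts inversions.

A \emph{skew board} is a perfect matching of $[2n]$ whose arcs are divided into an ordered list of nonempty blocks. Here the standard order lists the arcs of each block by decreasing larger endpoint. Writing each arc with its smaller endpoint first gives $w\in S_{2n}$, and the dimension is $\ell(w)+n-(\text{number of blocks})$. We refer to dots and arcs alike as \emph{pieces}.

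Given a board or skew board $Y$, mark its first $k$ pieces. A \emph{$k$-move} passes from $Y$ to some $Z$ with $\dim Z=\dim Y-1$ in one of two ways.
\begin{itemize}
\item \emph{Swap.} A marked and an unmarked piece exchange their row indices or their column indices (for arcs, one endpoint each). Each piece stays in its block. Every $Z$ so obtained counts once, with weight $1$.
\item \emph{Split.} A block is partitioned into two consecutive blocks. If $m$ pieces now precede the new division and $m'$ of them are marked, the weight is $\min(k,m)-m'$.
\end{itemize}
For $d=\dim Y$, let $N(Y;k_1,\dots,k_d)$ be the sum of the products of the weights over all sequences $Y=Y_0,Y_1,\dots,Y_d$ whose $i$th step is a $k_i$-move.

\begin{maintheorem}\label{thm:A}
The number of nondegenerate forms satisfying general conditions of types $k_1,\dots,k_d$ is $N(Y;k_1,\dots,k_d)$, where $Y$ has a single block consisting of
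\begin{enumerate}
\item the dots $(i,n+1-i)$ for quadratic forms, with $d=\binom{n+1}2-1$,
\item the dots $(i,i)$ for collineations, with $d=n^2-1$,
\item the arcs $\{2i-1,2i\}$ for skew forms, with $d=\binom{2n}2-1$.
\end{enumerate}
In particular these numbers are in $\sP$.
\end{maintheorem}

\begin{eg}
For conics through three points and tangent to two lines, take $n=3$ and $(k_1,\dots,k_5)=(1,1,1,2,2)$. Write $ij$ for the dot $(i,j)$ and separate blocks by bars. There are four sequences of nonzero weight, each of weight $1$. They begin at $31,22,13$ and end at $11|22|33$, with the following intermediate boards.
\[
\begin{array}{ccccccc}
22|31,13&\to&21|32,13&\to&11|32,23&\to&11|23|32\\
22|31,13&\to&12|31,23&\to&11|32,23&\to&11|23|32\\
13|31,22&\to&12|31,23&\to&11|32,23&\to&11|23|32\\
22,13|31&\to&13|22|31&\to&12|23|31&\to&11|23|32
\end{array}
\]
\end{eg}

Boards are the type $A$ case of the \emph{states} of Section~\ref{sec:states}, which are defined for any reductive group.

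\begin{maintheorem}\label{thm:B}
Let $G$ be a connected reductive group of dimension $d$. For $1\le i\le d$, let $f_i$ be a general linear combination of the matrix entries of a nonzero representation $\pi_i$. The number of solutions of $f_1=\cdots=f_d=0$ in $G$ is the weighted number of sequences of $d$ moves (Definition~\ref{def:moves}) starting from the state $(\{0\},w_\circ,w_\circ)$. As a function of the root datum and the highest weights of the $\pi_i$, written in binary, it is in $\sP$.
\end{maintheorem}

\subsection{Applications}
Schubert also considered quadrics of lower dimension. A quadratic form of rank $r\ge2$ on $\CC^n$ is a nondegenerate element of $\operatorname{Sym}^2S$ for a unique $r$-dimensional subspace $S\subset(\CC^n)^*$. Its inverse defines a smooth quadric in $\PP(S)$. Fix a complete flag $F_\bullet$ in $(\CC^n)^*$ and integers $1\le m_1<\cdots<m_r\le n$, and put
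\[
\Omega=\{S\mid \dim (S\cap F_{m_i})\ge i\text{ for all }i\}.
\]
Let $w\in S_n$ begin with $m_r,\dots,m_1$ and increase afterwards. Write $c^w_{a,b}$ for the Schubert structure constants.

\begin{maintheorem}\label{thm:C}
The following numbers are in $\sP$.
\begin{enumerate}
\item The number of rank $r$ quadratic forms with $S\in\Omega$ which satisfy general conditions of types $k_1,\dots,k_d<r$, where $d=m_1+\cdots+m_r-1$. It equals
\[
\sum_{a,b}c^w_{a,b}\,N(Y_{a,b};k_1,\dots,k_d).
\]
Here $a,b\in S_n$ increase on $\{r+1,\dots,n\}$, and $a(1)>\cdots>a(r)$. The board $Y_{a,b}$ has dots $(a(i),b(i))$. The first $r$ form its first block, and the others follow as singleton blocks.
\item The intersection numbers of nef line bundles on the complete symmetric variety of the split involution of any adjoint group. They count weighted sequences of moves from the state $(\{0\},w_\circ,\idem)$.
\item The maximum likelihood degree $\phi(n,e)$ of a generic $e$-dimensional linear concentration model of $n\times n$ matrices \cite{SU}. It counts sequences of boards, each of weight $1$.
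\end{enumerate}
\end{maintheorem}

\begin{rem}
Our proofs do not use Borel orbits, but the combinatorics comes from them. States correspond to the $B\times B$-orbits in a compactification of $G$, as parametrized by Springer \cite{Spr} in the wonderful case. Sums like our $e_Y$ describe the boundaries of orbit closures in the work of Brion \cite{Br98} and Brion--Polo \cite{BP}. The starting board for quadrics corresponds to the closure of $B$ itself. Swaps within a skew block resemble the transitions of \cite{HMP}. Since there are finitely many orbits, the existence of some nonnegative recursion follows from \cite{FMSS}. What we supply is its coefficients.
\end{rem}

\section{Preliminaries}

\subsection{Roots and weights}
Let $G$ be connected reductive, with maximal torus and Borel subgroup $T\subset B$. Write $\Lambda$ for the character lattice, $E=\Lambda\otimes\RR$, and $\{\alpha_i\}_{i\in I}$ for the simple roots. The Weyl group $W$ has simple reflections $s_i$, longest element $w_\circ$, and parabolic subgroups $W_J$. Let $C\subset E$ be the closed dominant chamber. We call $i$ a \emph{descent} of $w$ if $\ell(ws_i)<\ell(w)$, and an \emph{ascent} otherwise.

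\subsection{Degree polynomials}
Let $H=H_\bullet(G/B;\RR)$, with basis $e_w=[X_w]$, where $X_w=\overline{BwB/B}$. A weight $p\in E$ acts on $H$ by cap product with its first Chern class. The Chevalley formula reads
\begin{equation}\label{eq:chev}
p\cdot e_w=\sum_{\beta>0,\ \ell(ws_\beta)=\ell(w)-1}\ip{p}{\beta^\vee}\,e_{ws_\beta}.
\end{equation}
Put $\delta_ie_w=e_{ws_i}$ if $i$ is an ascent of $w$, and $\delta_ie_w=0$ otherwise. This operator is adjoint to the divided difference $\partial_i$ \cite{BGG}, so the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
p\,\delta_i=\delta_i\,s_i(p)+\ip{p}{\alpha_i^\vee}.
\end{equation}

For $v\in H$, let $D_v(x)$ be the coefficient of $e_{\idem}$ in $\exp(x)\cdot v$. Its directional derivatives are $\nabla_pD_v=D_{p\cdot v}$. The polynomials $D_w\coloneqq D_{e_w}$ are the \emph{degree polynomials} of \cite{BGG,PS}. Explicitly, $D_w(x)=\int_{X_w}x^{\ell(w)}/\ell(w)!$. By \eqref{eq:leibniz},
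\begin{equation}\label{eq:wall}
D_w\text{ vanishes on the wall }\ip{x}{\alpha_i^\vee}=0\text{ if $i$ is a descent of $w$.}
\end{equation}

We use the same notation for $G\times G$, with $E$ embedded diagonally. Thus $p$ acts on $H\otimes H$ as $p\otimes1+1\otimes p$, and $D_{e_a\otimes e_b}(x)=D_a(x)D_b(x)$. Pushing forward along the diagonal gives $\Delta e_w=\sum c^w_{a,b}\,e_a\otimes e_b$. The projection formula yields
\begin{equation}\label{eq:double}
D_{\Delta e_w}(x)=D_w(2x).
\end{equation}

\subsection{Polytopes and integrals}
A \emph{weight polytope} is a polytope $\Pi=\conv(WL)$, where $L$ is a nonempty finite list of dominant weights which pair integrally with the coroots and are congruent modulo $\Lambda$. Fix weight polytopes $\Pi_1,\dots,\Pi_d$. Fix also a full-dimensional weight polytope $\Pi_0$ with regular vertices, whose normal fan refines all of theirs. For $t\in\RR_{\ge0}^{d+1}$ write
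\[
\Pi(t)=t_0\Pi_0+t_1\Pi_1+\cdots+t_d\Pi_d.
\]

If $x$ maximizes $\xi\in E^*$ on a $W$-invariant polytope, then comparing $x$ with $s_ix$ shows that
\begin{equation}\label{eq:sign}
\ip{x}{\alpha_i^\vee}\,\ip{\alpha_i}{\xi}\ge0.
\end{equation}
Hence the normal fan of $\Pi_0$ refines the Weyl fan. For $t_0>0$, the polytope $\Pi(t)$ has this same normal fan and has regular vertices.

Let $\Sigma$ be the set of cones of this fan which consist of dominant $\xi$. For $\sigma\in\Sigma$, let $\Pi^\sigma$ be the face of $\Pi$ maximizing the relative interior of $\sigma$, and put
\[
J(\sigma)=\{j\in I\mid\alpha_j\in\sigma^\perp\}.
\]
The face $\Pi^\sigma$ is $W_{J(\sigma)}$-invariant. For $\Pi=\Pi_i$ it contains a member of the defining list $L_i$, and we denote the first such member by $p_i^\sigma$.

Write $\tau\gtrdot\sigma$ if $\tau\in\Sigma$ has $\sigma$ as a facet. Let $n_\tau$ be the primitive functional on $\Lambda\cap\sigma^\perp$ in the direction of $\tau$. For $p\in\Pi_i^\sigma$, the \emph{height}
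\[
h_{i,\tau}(p)=\ip{p_i^\tau-p}{n_\tau}
\]
is nonnegative. It is an integer if $p\in L_i+\Lambda$.

For a polynomial $f$ on $E$, define
\[
V_\sigma(f)(t)=\int_{\Pi(t)^\sigma\cap C}f(x)\,dx.
\]
Here we use Lebesgue measure on a translate of $\sigma^\perp$, normalized by $\Lambda\cap\sigma^\perp$. The next lemma is a form of the classical formula for the variation of the volume of a polytope. For its relation to the Chevalley formula, compare \cite{Kir}.

\begin{lem}\label{lem:variation}
Suppose that $f$ vanishes on the walls indexed by $J=J(\sigma)$. Then $V_\sigma(f)$ is continuous on $\RR_{\ge0}^{d+1}$. On $\RR_{>0}^{d+1}$, for every $p\in\Pi_i^\sigma$, we have
\[
\frac{\partial}{\partial t_i}V_\sigma(f)=V_\sigma(\nabla_pf)+\sum_{\tau\gtrdot\sigma}h_{i,\tau}(p)\,V_\tau(f).
\]
\end{lem}

\begin{proof}
Let $C_J$ be the cone defined by $\ip{x}{\alpha_j^\vee}\ge0$ for $j\in J$. Let $f^+$ equal $f$ on $C_J$ and $0$ elsewhere. By hypothesis $f^+$ is locally Lipschitz. Put $P=\Pi(t)^\sigma$. By \eqref{eq:sign}, the coroots $\alpha_j^\vee$ with $j\notin J$ are nonnegative on $P$. So $V_\sigma(f)=\int_Pf^+$, which is continuous in $t$.

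Now let $t>0$. Increasing $t_i$ by $\epsilon$ changes the integral to
\[
\int_{P+\epsilon(\Pi_i^\sigma-p)}f^+(x+\epsilon p)\,dx.
\]
The walls indexed by $J$ meet $P$ in measure zero, since $\alpha_j\in\sigma^\perp$. By dominated convergence, the change in the integrand contributes $V_\sigma(\nabla_pf)$ to the derivative. The change in the domain contributes, for each facet of $P$, its lattice speed times the integral of $f^+$ over it.

A facet can contribute only if it contains a point $x$ interior to $C_J$. The vertices of $P$ are regular, so the remaining simple coroots are strictly positive on $P$. Thus $x$ is regular dominant. By \eqref{eq:sign}, the facet is $\Pi(t)^\tau$ for some $\tau\gtrdot\sigma$ in $\Sigma$. Such a facet has speed $h_{i,\tau}(p)$, and the integral over it is $V_\tau(f)$. This computes the right derivative. It is continuous, so it is the derivative.
\end{proof}

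\section{States and balanced vectors}\label{sec:states}

\subsection{States}
\begin{defn}
A \emph{state} is a triple $Y=(\sigma,a,b)\in\Sigma\times W\times W$ in which $a$ is the longest element of $aW_{J(\sigma)}$. Put $\dim Y=\dim\sigma^\perp+\ell(a)+\ell(b)$, and
\[
U(Y)=\{u\in W_{J(\sigma)}\mid\ell(bu)=\ell(b)+\ell(u)\},\qquad
e_Y=\sum_{u\in U(Y)}e_{au}\otimes e_{bu}.
\]
The \emph{volume} of $Y$ is $V_Y=V_\sigma(D_{e_Y})$.
\end{defn}

Let $J=J(\sigma)$. Each orbit of $W_J$, acting diagonally on the right of $W\times W$, contains exactly one pair $(a,b)$ with $a$ longest in its coset. For $u\in W_J$ we have $\ell(au)=\ell(a)-\ell(u)$ and $\ell(bu)\le\ell(b)+\ell(u)$. Hence
\begin{equation}\label{eq:max}
\ell(au)+\ell(bu)\le\ell(a)+\ell(b),\quad\text{with equality if and only if }u\in U(Y).
\end{equation}

\begin{defn}
A vector $v=\sum v_{a,b}\,e_a\otimes e_b$ is \emph{$J$-balanced} if for every $j\in J$:
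\begin{enumerate}
\item[(i)] $v_{a,b}=0$ when $j$ is an ascent of both $a$ and $b$, and
\item[(ii)] $v_{a,b}=v_{as_j,bs_j}$ when $j$ is an ascent of exactly one of them.
\end{enumerate}
\end{defn}

These are Knutson's descent-cycling relations \cite{Knu}. Fix $j$, and put $\delta=\delta_j\otimes1$ and $\delta'=1\otimes\delta_j$. The space $H\otimes H$ is free over $\RR[\delta,\delta']/(\delta^2,\delta'^2)$, with basis the $e_a\otimes e_b$ for which $j$ is a common ascent. So (i) and (ii) say exactly that $v$ lies in the image of $\delta+\delta'$, which is also the kernel of $\delta-\delta'$.

\begin{lem}\label{lem:basis}
Let $J=J(\sigma)$. For each state $Y=(\sigma,a,b)$, the vector $e_Y$ is $J$-balanced. Every $J$-balanced vector $v$ satisfies
\[
v=\sum_{Y=(\sigma,a,b)}v_{a,b}\,e_Y.
\]
\end{lem}

\begin{proof}
By \eqref{eq:max}, $e_Y$ is the sum over the pairs of greatest total length in an orbit. This gives (i) and (ii).

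The difference of the two sides of the formula is balanced, and has coefficient $0$ wherever $a$ is longest in $aW_J$. If it is nonzero, choose $(a,b)$ in its support with $\ell(a)$ maximal. Then $a$ has an ascent $j\in J$. By (i), $j$ is a descent of $b$. By (ii), $(as_j,bs_j)$ is in the support, a contradiction.
\end{proof}

\subsection{A key identity}
Lemma~\ref{lem:variation} allows a different base point $p$ for each summand of $e_Y$. The following identities show that reflecting the base point from one summand to the next preserves balance.

\begin{thm}\label{thm:key}
In any reductive group, let $\alpha,\alpha'$ be orthogonal simple roots, with reflections $s,s'$ and operators $\delta,\delta'$. If $\ip q{\alpha^\vee}=\ip q{\alpha'^\vee}=\kappa$, then
\begin{align*}
q\,\delta+ss'(q)\,\delta'&=(\delta+\delta')\,s(q),\\
q\,\delta\delta'&=(\delta+\delta')\bigl(\delta'\,ss'(q)+\kappa\bigr).
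\end{align*}
\end{thm}

\begin{proof}
By \eqref{eq:leibniz}, we have $q\,\delta=\delta\,s(q)+\kappa$ and $ss'(q)\,\delta'=\delta'\,s(q)-\kappa$. Their sum is the first identity. Applying \eqref{eq:leibniz} twice gives $q\,\delta\delta'=\delta\delta'\,ss'(q)+\kappa(\delta+\delta')$. This is the second identity, since $\delta'^2=0$.
\end{proof}

\begin{prop}\label{prop:balanced}
For a state $Y=(\sigma,a,b)$ and any $p\in E$, the vector
\[
e_Y^p=\sum_{u\in U(Y)}(u^{-1}p)\cdot(e_{au}\otimes e_{bu})
\]
is $J(\sigma)$-balanced.
\end{prop}

\begin{proof}
Fix $j\in J(\sigma)$, and put $\delta=\delta_j\otimes1$ and $\delta'=1\otimes\delta_j$. No summand has $j$ as a common ascent. A summand with $j$ as a common descent has the form $q\,\delta\delta'e$. The other summands are paired by $u\leftrightarrow us_j$, and each pair has the form $q\,\delta e+s_j(q)\,\delta'e$. By Theorem~\ref{thm:key} for $G\times G$, both expressions lie in the image of $\delta+\delta'$.
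\end{proof}

\section{A positive recursion}

\subsection{Moves}
\begin{defn}\label{def:moves}
Let $Y=(\sigma,a,b)$ be a state and put $p=p_i^\sigma$. A \emph{$\Pi_i$-move} from $Y$ is one of the following choices, subject to the resulting triple being a state.
\begin{enumerate}
\item[(M1)] A root $\beta>0$ with $\ell(bs_\beta)=\ell(b)-1$. It leads to $(\sigma,a,bs_\beta)$ and has weight $\ip p{\beta^\vee}$.
\item[(M2)] An element $u\in U(Y)$ and a root $\beta>0$ with $\ell(aus_\beta)=\ell(au)-1$. It leads to $(\sigma,aus_\beta,bu)$ and has weight $\ip p{u\beta^\vee}$.
\item[(M3)] An element $u\in U(Y)$ and a cone $\tau\gtrdot\sigma$. It leads to $(\tau,au,bu)$ and has weight $h_{i,\tau}(u^{-1}p)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:positive}
Every move lowers the dimension by one, and its weight is a nonnegative integer.
\end{lem}

\begin{proof}
The assertion about dimensions follows from \eqref{eq:max}. For (M1), use that $p$ is dominant and integral. For (M3), use that $u^{-1}p\in\Pi_i^\sigma\cap(p+\Lambda)$.

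In (M2), the element $aus_\beta$ is longest in its $W_{J(\sigma)}$-coset, yet shorter than $au$. Hence $s_\beta\notin W_{J(\sigma)}$. Since $u\in W_{J(\sigma)}$, the root $u\beta$ is positive.
\end{proof}

We can now prove our main combinatorial result.

\begin{thm}\label{thm:recursion}
For every state $Y$, the volume $V_Y$ is a homogeneous polynomial in $t$ of degree $\dim Y$, and
\begin{equation}\label{eq:recursion}
\frac{\partial V_Y}{\partial t_i}=\sum_{\Pi_i\text{-moves }Y\to Z}(\text{weight of the move})\,V_Z.
\end{equation}
If $\dim Y=d$, the coefficient of $t_1\cdots t_d$ in $V_Y$ is the weighted number of sequences of $d$ moves from $Y$ whose $i$th step is a $\Pi_i$-move.
\end{thm}

\begin{proof}
Put $p=p_i^\sigma$. By (i) and \eqref{eq:wall}, each summand $D_{au}D_{bu}$ of $D_{e_Y}$ vanishes on the walls indexed by $J(\sigma)$. Apply Lemma~\ref{lem:variation} to this summand with base point $u^{-1}p$, and add. For $t>0$ we obtain
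\[
\frac{\partial V_Y}{\partial t_i}=V_\sigma(D_{e_Y^p})+\sum_{\tau\gtrdot\sigma}V_\tau(D_{v_\tau}),
\qquad
v_\tau=\sum_{u\in U(Y)}h_{i,\tau}(u^{-1}p)\,e_{au}\otimes e_{bu}.
\]

By Proposition~\ref{prop:balanced} and Lemma~\ref{lem:basis}, we may expand $e_Y^p$ in the vectors $e_Z$ by reading off its coefficients at states. According to \eqref{eq:chev}, its terms are $e_{au}\otimes e_{bus_\beta}$ and $e_{aus_\beta}\otimes e_{bu}$, each with coefficient $\ip{u^{-1}p}{\beta^\vee}$. A term of the first kind gives a state exactly when $u=\idem$, and these are the moves (M1). The terms of the second kind which give states are the moves (M2).

For $j\in J(\tau)$, replacing $u$ by $us_j$ changes $u^{-1}p$ by a multiple of $\alpha_j\in\tau^\perp$. This leaves the height unchanged, so $v_\tau$ is $J(\tau)$-balanced. Its expansion by Lemma~\ref{lem:basis} gives the moves (M3). This proves \eqref{eq:recursion} for $t>0$.

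A state of dimension $0$ has $\sigma$ maximal and $a=b=\idem$, so its volume is $1$. By induction, \eqref{eq:recursion} shows that $V_Y$ is a polynomial for $t>0$, and hence for $t\ge0$ by continuity. Homogeneity follows by scaling the integral. Applying \eqref{eq:recursion} for $i=1,\dots,d$ gives the last assertion.
\end{proof}

\subsection{Boards}
Let $G=\mathrm{PGL}_n$, with $E=\RR^n/\RR(1,\dots,1)$ and $\omega_k=(1^k,0^{n-k})$. Take $\Pi_i=\conv(W\omega_{k_i})$, and let $\Pi_0$ be a permutahedron. Then $\Sigma$ consists of the faces of the dominant chamber, and its cones are indexed by the subsets $J\subset[n-1]$.

A state is now a board. Its dots in standard order are $(a(j),b(j))$, and the $j$th and $(j+1)$st share a block when $j\in J$. Right multiplication by $W_J$ reorders the dots within blocks. The two definitions of dimension agree.

\begin{prop}\label{prop:boards}
The $\Pi_i$-moves of nonzero weight correspond bijectively to the $k_i$-moves of nonzero weight, and their weights agree.
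\end{prop}

\begin{proof}
Write $k=k_i$, so that $p=\omega_k$. A positive root $\gamma$ selects two dots. The number $\ip p{\gamma^\vee}$ is $1$ if exactly one of them is marked, and $0$ otherwise. Thus (M1) gives the column swaps. Within a block, a row swap yields the same board as a column swap.

A move (M2) swaps the rows of the dots selected by $\gamma=u\beta$, which lie in different blocks. Conversely, suppose that such a row swap lowers the dimension by one. Then $a\gamma<0$, as otherwise $\ell(as_\gamma)>\ell(a)$ and the dimension would rise by \eqref{eq:max}. Let $u\in W_J$ be the unique element for which $as_\gamma u$ is longest in its coset, and put $\beta=u^{-1}\gamma>0$. We have
\[
\ell(a)+\ell(b)-1=\ell(aus_\beta)+\ell(bu)\le\ell(au)-1+\ell(bu)\le\ell(a)+\ell(b)-1.
\]
Both inequalities are equalities, so $(u,\beta)$ is a move (M2). These swaps change the row sets of the blocks, so they are distinct from the column swaps.

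Finally, (M3) removes an element $m$ from $J$ and so splits a block. The condition $u\in U(Y)$ says that the dimension drops by exactly one. The vector $u^{-1}\omega_k$ records the new positions of the marked dots, and $n_\tau$ is the sum of the first $m$ coordinates. The weight is therefore $\min(k,m)-m'$.
\end{proof}

\subsection{Complexity}
\begin{prop}\label{prop:sharpP}
Given a root datum and the lists $L_1,\dots,L_d$ in binary, one can choose $\Pi_0$ so that the weighted count in Theorem~\ref{thm:recursion} is in $\sP$.
\end{prop}

\begin{proof}
Adjoin the auxiliary lists $\{2\rho\}$ and $\{0,z\}$, where $2\rho$ is the sum of the positive roots and $z$ runs through a basis of $\Lambda^W$. Let $\Pi_0$ be the Minkowski sum of the polytopes of all the lists.

For dominant $\xi$ with stabilizer $W_J$, the face of $\conv(WL)$ maximizing $\xi$ is $\conv(W_JL')$, where $L'\subset L$ is the set of maximizers. Hence a cone $\sigma\in\Sigma$ is uniquely encoded by $J(\sigma)$ together with one such subset of each list. Linear programming decides whether given data encode a cone. Face relations correspond to reverse inclusions of the data. The space $\sigma^\perp$ is spanned by the $\alpha_j$ with $j\in J(\sigma)$ and the differences within each $L'$. Hermite normal form then gives $\Lambda\cap\sigma^\perp$ and $n_\tau$.

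Encode elements of $W$ as permutations of the roots. Moves can then be checked, and their weights computed, in polynomial time. A witness is a sequence of moves together with, for each move, an integer between $1$ and its weight.
\end{proof}

\section{Geometry}

\subsection{Equations on a reductive group}
We use the Kazarnovskii--Brion theorem in the following form.

\begin{fact}[{\cite{Kaz,Br89}; see also \cite{KK}}]
Let $\Pi_i$ be the convex hull of the weights of $\pi_i$. The number of solutions in Theorem~\ref{thm:B} is the coefficient of $t_1\cdots t_d$ in
\[
\int_{(t_1\Pi_1+\cdots+t_d\Pi_d)\cap C}\ \prod_{\alpha>0}\frac{\ip x{\alpha^\vee}^2}{\ip\rho{\alpha^\vee}^2}\,dx,
\]
with the measure normalized by $\Lambda$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By the Weyl dimension formula, the integrand is $D_{w_\circ}^2$. For $Y=(\{0\},w_\circ,w_\circ)$ we have $e_Y=e_{w_\circ}\otimes e_{w_\circ}$, so the integral is $V_Y|_{t_0=0}$. Apply Theorem~\ref{thm:recursion} and Proposition~\ref{prop:sharpP}.
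\end{proof}

\subsection{Complete symmetric varieties}
Let $G$ be adjoint. For a weight $\nu$ of $\mathrm{SL}_n$, write $\tilde\nu=(\nu_1,\nu_1,\dots,\nu_n,\nu_n)$.

\begin{fact}[De Concini--Procesi \cite{DP}]\label{fact:DP}
Let $X$ be the wonderful compactification of the split symmetric space of $G$, of $G$ itself, or (for $G=\mathrm{PGL}_n$) of the space of nondegenerate skew forms on $\CC^{2n}$. The nef line bundles $\mathcal L_\lambda$ on $X$ are globally generated, and are indexed additively by the dominant integral weights $\lambda$. The space $H^0(X,\mathcal L_\lambda)$ has one irreducible summand for each dominant $\nu\in\conv(W\lambda)\cap(\lambda+\Lambda)$. In the three cases this summand is dual to the module $M_{2\nu}$, $M_\nu\otimes M_\nu^*$, or $M_{\tilde\nu}$ respectively, where $M_\mu$ has highest weight $\mu$.
\end{fact}

For $G=\mathrm{PGL}_n$ these are the varieties of complete quadrics, collineations and skew forms. A condition of type $k$ is the vanishing of a minor or a Pfaffian. This is a section of $\mathcal L_{\omega_k}$ which vanishes identically on no orbit. There are finitely many orbits, so by Kleiman's theorem \cite{Kle}, $d=\dim X$ general conditions meet transversally and only in the open orbit. The numbers in Theorem~\ref{thm:A} are thus the intersection numbers of $\mathcal L_{\omega_{k_1}},\dots,\mathcal L_{\omega_{k_d}}$.

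For a nef line bundle we have $\int_Xc_1(\mathcal L)^d/d!=\lim_{m\to\infty}h^0(\mathcal L^m)/m^d$. Taking Riemann sums in Fact~\ref{fact:DP} gives
\begin{equation}\label{eq:volume}
\frac1{d!}\int_Xc_1(\mathcal L_\lambda)^d=\int_{\conv(W\lambda)\cap C}f(x)\,dx,
\end{equation}
where $f(\nu)$ is the leading form of the dimension of the summand indexed by $\nu$. Moreover, for dominant $\lambda_i$ we have $\conv(W\sum t_i\lambda_i)=\sum t_i\conv(W\lambda_i)$. So intersection numbers are obtained from the right side of \eqref{eq:volume} by extracting the coefficient of $t_1\cdots t_d$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(1),(2) and Theorem~\ref{thm:C}(2),(3)]
For the group, $f=D_{w_\circ}^2$, so the integral is the volume of $(\{0\},w_\circ,w_\circ)$. For the split symmetric space, $f(x)=D_{w_\circ}(2x)$. By Poincar\'e duality,
\[
\Delta e_{w_\circ}=\sum_{u\in W}e_{w_\circ u}\otimes e_u=e_{(\{0\},w_\circ,\idem)}.
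\]
By \eqref{eq:double}, the integral is then the volume of $(\{0\},w_\circ,\idem)$. Now apply Theorem~\ref{thm:recursion} and Propositions~\ref{prop:boards} and~\ref{prop:sharpP}.

Finally, $\phi(n,e)$ is the characteristic number of quadrics with $\binom{n+1}2-e$ conditions of type $1$ and $e-1$ conditions of type $n-1$; see \cite{MMMSV}. For $k\in\{1,n-1\}$, every $k$-move has weight $0$ or $1$.
\end{proof}

\subsection{Quadrics with a Schubert condition}
\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $X\to\Omega$ be the bundle of complete quadrics of the tautological bundle $S$. It has dimension $d=r-1+\ell(w)$. Apply Kleiman's theorem to the corresponding bundle over the whole Grassmannian, which has finitely many $\mathrm{GL}_n$-orbits. As before, the desired number is the intersection number of the $\mathcal L_{\omega_{k_i}}$ on $X$.

Let $\lambda=\sum t_i\omega_{k_i}$ for positive integers $t_i$, and let $\sigma$ be the cone with $J(\sigma)=J=[r-1]$. By Fact~\ref{fact:DP} on the fibers, the pushforward of $\mathcal L_\lambda$ to $\Omega$ is the sum of the Schur functors $\mathbb S_{2\nu}(S^*)$. Here $\nu$ runs over the partitions with at most $r$ parts which are dominated by $\lambda$. These are the lattice points of $\conv(W\lambda)^\sigma\cap C$.

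The sections of $\mathbb S_{2\nu}(S^*)$ on $\Omega$ are those of the line bundle of weight $2\nu$ on $X_w$. That line bundle has no higher cohomology, so their dimension is a polynomial in $\nu$ with leading form $D_w(2\nu)$. Riemann sums and \eqref{eq:double} give
\[
\frac1{d!}\int_Xc_1(\mathcal L_\lambda)^d=V_\sigma(D_{\Delta e_w})\big|_{t_0=0}.
\]

Each $j\in J$ is a descent of $w$. For cohomology classes $g,g'$ it follows that
\[
\int_{X_w}(\partial_jg)\,g'=\int_{X_{ws_j}}(\partial_jg)(\partial_jg')=\int_{X_w}g\,(\partial_jg').
\]
Thus $\delta_j\otimes1-1\otimes\delta_j$ kills $\Delta e_w$, which is therefore $J$-balanced. By Lemma~\ref{lem:basis},
\[
\Delta e_w=\sum_{Y=(\sigma,a,b)}c^w_{a,b}\,e_Y.
\]
On the domain of integration we have $x_{r+1}=\cdots=x_n$. By \eqref{eq:wall}, the states in which $a$ or $b$ has a descent $j>r$ contribute nothing. Theorem~\ref{thm:recursion} and Proposition~\ref{prop:boards} now give the formula.

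The function $c^w_{a,b}$ is in $\sP$ by \cite[Theorem 1.1]{HY}. A witness for the sum consists of $a$, $b$, and a witness for each of the two factors.
\end{proof}

\begin{rem}
If $\Omega$ is the whole Grassmannian, the coefficient $c^w_{a,b}$ in Theorem~\ref{thm:C}(1) is $1$ when $a(i)+b(i)=n+1$ for all $i\le r$, and $0$ otherwise. In general, Poincar\'e duality turns it into a coefficient in the product of the Schubert polynomial $\mathfrak S_b$ with a Schur polynomial in $r$ variables. Such products are already covered by Kogan's rule \cite{Kog}.
\end{rem}

\section{Skew forms}

We keep the polytopes and cones of $\mathrm{PGL}_n$, but now let $H$ be the homology of the flag variety of $\CC^{2n}$. Let $\bar H$ be its quotient by the images of $\delta_1,\delta_3,\dots,\delta_{2n-1}$. It has a basis $e_w$ indexed by the $w\in S_{2n}$ with $w(2j-1)<w(2j)$ for all $j$. We regard these as ordered lists of $n$ arcs. By \eqref{eq:leibniz} and \eqref{eq:wall}, the operators $\tilde p$ and the polynomials $D_v(\tilde x)$ are well defined on $\bar H$.

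\subsection{Balanced vectors}
Two arcs contribute $2$ inversions if they nest. If they cross they contribute $3$ or $1$, and if they are separated they contribute $4$ or $0$. The greater value occurs when the arc with the largest endpoint comes first.

Let $Y$ be a skew board whose blocks are encoded by $J=J(\sigma)$. Among the lists obtained by reordering its arcs within blocks, the standard one has the greatest length. Let $A(Y)$ be the set of lists of this greatest length, and put
\[
e_Y=\sum_{w\in A(Y)}e_w,\qquad V_Y=V_\sigma\bigl(D_{e_Y}(\tilde x)\bigr).
\]
Call $v=\sum v_we_w\in\bar H$ \emph{$J$-balanced} if for each $j\in J$:
\begin{enumerate}
\item[(i)] $v_w=0$ when the $j$th and $(j+1)$st arcs of $w$ contribute at most one inversion, and
\item[(ii)] $v_w$ is unchanged by exchanging these two arcs when they nest.
\end{enumerate}
Each $e_Y$ is balanced. A nonzero balanced vector has a standard list in its support, since (i) and (ii) allow us to sort each block by adjacent exchanges without leaving the support. Hence, as in Lemma~\ref{lem:basis}, a balanced vector is expanded in the $e_Y$ by reading its coefficients at standard lists.

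Mark the first $k$ arcs of $Y$. For $w\in A(Y)$, let $p_w\in W_J\omega_k$ be the indicator vector of the positions of the marked arcs in $w$.

\begin{lem}\label{lem:skew}
We have $\sum_{w\in A(Y)}\tilde p_w\cdot e_w=\sum_Ze_Z$ in $\bar H$, where $Z$ runs over the $k$-moves from $Y$ which are swaps.
\end{lem}

\begin{proof}
We first show that the left side is balanced. Fix $j\in J$, and write $\delta,\varepsilon,\delta'$ for $\delta_{2j-1},\delta_{2j},\delta_{2j+1}$. Let $e$ run over the $e_w$ in which the $j$th and $(j+1)$st arcs contribute no inversions. Then $\bar H$ has the basis
\[
e,\quad\varepsilon e,\quad\varepsilon\delta e,\quad\varepsilon\delta'e,\quad\varepsilon\delta\delta'e,\quad\varepsilon\delta\delta'\varepsilon e,
\]
in which these two arcs contribute $0,1,2,2,3,4$ inversions. The other elements of the copy of $S_4$ give zero in $\bar H$. So (i) and (ii) for $j$ describe the image in $\bar H$ of $\varepsilon(\delta+\delta')H$.

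Suppose that $p$ has entries $y,z$ in positions $j,j+1$, and let $p'$ be obtained by exchanging them. Then $q=s_{2j}\tilde p$ has entries $y,z,y,z$ in the four corresponding positions. Thus $q$ satisfies the hypothesis of Theorem~\ref{thm:key} for $\delta$ and $\delta'$, and $s_{2j}\tilde p'=ss'(q)$. The images of $\delta$ and $\delta'$ vanish in $\bar H$. For $h\in H$, equation \eqref{eq:leibniz} therefore gives, in $\bar H$,
\[
\tilde p\,\varepsilon\delta h+\tilde p'\,\varepsilon\delta'h=\varepsilon\bigl(q\,\delta+ss'(q)\,\delta'\bigr)h,
\qquad
\tilde p\,\varepsilon\delta\delta'h=\varepsilon\,q\,\delta\delta'h.
\]
The left side of the lemma is a sum of such expressions. It is balanced by Theorem~\ref{thm:key}.

It remains to find its coefficient at the standard list $w_Z$ of a skew board $Z$ with the same $J$ and with $\dim Z=\dim Y-1$. Let $\chi(i)$ be $1$ if $i$ lies on a marked arc of $Y$, and $0$ otherwise. Consider a transposition $\theta=(i,i')$ with $i<i'$ and $\theta Y=Z$.

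Applying $\theta$ to a list in which $i$ precedes $i'$ raises it in the Bruhat order on lists of arcs. Since $\dim Z<\dim Y$, the point $i'$ must precede $i$ in the standard list of $Y$. So $\chi(i')-\chi(i)$ is $1$ if exactly one of the two arcs is marked, and $0$ otherwise. If $i$ precedes $i'$ in $w_Z$, then $\theta$ raises $w_Z$ to a list of $Y$. By maximality of length, this list lies in $A(Y)$ and covers $w_Z$. It contributes $\chi(i')-\chi(i)$ by \eqref{eq:chev}. If $i'$ precedes $i$ in $w_Z$, there is no contribution.

We claim that if any such $\theta$ exists, exactly one has $i$ before $i'$ in $w_Z$. If the two arcs lie in different blocks, then $\theta$ is unique and has this property. If they lie in one block, write them as $\{y,m\}$ and $\{y',x\}$ in $Y$, and as $\{y',m\}$ and $\{y,x\}$ in $Z$, where $m$ is the largest of the four points. The arc containing $m$ comes first in both standard lists. The two possible transpositions exchange $x$ with $m$, or $y$ with $y'$. The first does not have the property. For the second, the previous paragraph gives $y'<y$, and $y'$ precedes $y$ in $w_Z$. This proves the claim and the lemma.
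\end{proof}

\subsection{The rule}
\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
Let $w\in A(Y)$ and $j\in J$. The $j$th and $(j+1)$st arcs contribute an inversion, so $2j$ is a descent of $w$. Thus $D_w(\tilde x)$ vanishes on the wall $x_j=x_{j+1}$.

Apply Lemma~\ref{lem:variation} to $D_w(\tilde x)$ with $k=k_i$ and base point $p_w$, and sum over $w$. By Lemma~\ref{lem:skew}, the first terms give the swaps. For the cone $\tau$ obtained by removing $m$ from $J$, the vector $\sum_wh_{i,\tau}(p_w)e_w$ is $J(\tau)$-balanced. Its coefficients at standard lists give the splits, with weights $\min(k,m)-m'$. So \eqref{eq:recursion} holds for skew boards and $k_i$-moves. The rest of Theorem~\ref{thm:recursion} follows as before.

For the starting skew board, $A(Y)$ consists of the longest list $w$ alone. The corresponding Schubert variety maps birationally onto the variety of flags of even-dimensional subspaces. Hence $D_w(\tilde\nu)$ is the leading form of $\dim M_{\tilde\nu}$, and \eqref{eq:volume} gives the rule. Moves and weights are computable in polynomial time, so the count is in $\sP$.
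\end{proof}

Brion's integral formula \cite{Br89} holds for every spherical variety. Our argument does not reach that generality, since it needs the pairing of Theorem~\ref{thm:key} along every wall.

\begin{question}
Is there a counting rule for intersection numbers of nef divisors on an arbitrary spherical variety, stated in terms of its colors and spherical roots?
\end{question}

\begin{thebibliography}{99}
\bibitem{AB} V.~Alexeev and M.~Brion, Toric degenerations of spherical varieties, \emph{Selecta Math.} 10 (2004).
\bibitem{Ber} D.~N.~Bernstein, The number of roots of a system of equations, \emph{Funct. Anal. Appl.} 9 (1975).
\bibitem{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, Schubert cells and cohomology of the spaces $G/P$, \emph{Russian Math. Surveys} 28 (1973).
\bibitem{Br89} M.~Brion, Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques, \emph{Duke Math. J.} 58 (1989).
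\bibitem{Br98} M.~Brion, The behaviour at infinity of the Bruhat decomposition, \emph{Comment. Math. Helv.} 73 (1998).
\bibitem{BP} M.~Brion and P.~Polo, Large Schubert varieties, \emph{Represent. Theory} 4 (2000).
\bibitem{DP} C.~De Concini and C.~Procesi, Complete symmetric varieties, in \emph{Invariant Theory}, Lecture Notes in Math. 996, Springer, 1983.
\bibitem{DMS} R.~Dinu, M.~Micha{\l}ek and T.~Seynnaeve, Applications of intersection theory: from maximum likelihood to chromatic polynomials, preprint, 2021.
\bibitem{DGH} M.~Dyer, P.~Gritzmann and A.~Hufnagel, On the complexity of computing mixed volumes, \emph{SIAM J. Comput.} 27 (1998).
\bibitem{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile and B.~Sturmfels, Intersection theory on spherical varieties, \emph{J. Algebraic Geom.} 4 (1995).
\bibitem{HMP} Z.~Hamaker, E.~Marberg and B.~Pawlowski, Transition formulas for involution Schubert polynomials, \emph{Selecta Math.} 24 (2018).
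\bibitem{HY} R.~Hodges and H.~Yin, The weight of three flags, arXiv:2612.45309.
\bibitem{HS} B.~Huber and B.~Sturmfels, A polyhedral method for solving sparse polynomial systems, \emph{Math. Comp.} 64 (1995).
\bibitem{KK} K.~Kaveh and A.~G.~Khovanskii, Moment polytopes, semigroup of representations and Kazarnovskii's theorem, \emph{J. Fixed Point Theory Appl.} 7 (2010).
\bibitem{Kaz} B.~Ya.~Kazarnovskii, Newton polyhedra and the Bezout formula for matrix-valued functions of finite-dimensional representations, \emph{Funct. Anal. Appl.} 21 (1987).
\bibitem{Kir} V.~Kiritchenko, Gelfand--Zetlin polytopes and flag varieties, \emph{Int. Math. Res. Not.} (2010).
\bibitem{Kle} S.~L.~Kleiman, The transversality of a general translate, \emph{Compositio Math.} 28 (1974).
\bibitem{Knu} A.~Knutson, Descent-cycling in Schubert calculus, \emph{Experiment. Math.} 10 (2001).
\bibitem{Kog} M.~Kogan, RC-graphs and a generalized Littlewood--Richardson rule, \emph{Int. Math. Res. Not.} (2001).
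\bibitem{LLT} D.~Laksov, A.~Lascoux and A.~Thorup, On Giambelli's theorem on complete correlations, \emph{Acta Math.} 162 (1989).
\bibitem{MMMSV} L.~Manivel, M.~Micha{\l}ek, L.~Monin, T.~Seynnaeve and M.~Vodi\v{c}ka, Complete quadrics: Schubert calculus for Gaussian models and semidefinite programming, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{Pak} I.~Pak, What is a combinatorial interpretation?, arXiv:2209.06142.
\bibitem{PS} A.~Postnikov and R.~P.~Stanley, Chains in the Bruhat order, \emph{J. Algebraic Combin.} 29 (2009).
\bibitem{Sch} H.~Schubert, Allgemeine Anzahlfunctionen f\"ur Kegelschnitte, Fl\"achen und R\"aume zweiten Grades in $n$ Dimensionen, \emph{Math. Ann.} 45 (1894).
\bibitem{Spr} T.~A.~Springer, Intersection cohomology of $B\times B$-orbit closures in group compactifications, \emph{J. Algebra} 258 (2002).
\bibitem{SU} B.~Sturmfels and C.~Uhler, Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry, \emph{Ann. Inst. Statist. Math.} 62 (2010).
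\end{thebibliography}

\end{document}
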